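# The monadic length of the primitive functor in symmetric tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardizzoni, Gómez-Torrecillas and Menini proved that the primitive functor from bialgebras to vector spaces has monadic length at most 2. Ardizzoni and Menini asked whether this bound persists in symmetric monoidal categories. We show that it does not: over the higher Verlinde category $\mathrm{Ver}_{p^n}$ the length lies between $n-1$ and $2n$, and over $\mathrm{Ver}_{p^\infty}$ it is infinite. The length is finite over every finite symmetric tensor category. It equals 1 in characteristic zero, and in characteristic $p$ it equals 1 exactly for the Frobenius exact symmetric tensor categories.

## 1. Introduction

Let $k$ be a field. Call a nonzero $k$-linear Grothendieck category $\mathcal M$ *admissible* if it is symmetric monoidal and $\otimes$ is $k$-bilinear, exact, and preserves direct sums in each variable. The primitive functor $P:\mathrm{Bialg}(\mathcal M)\to\mathcal M$ then has a left adjoint $T$, the tensor bialgebra.

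Put $\mathcal M_0=\mathcal M$, $R_0=P$ and $L_0=T$. Inductively, let $\mathcal M_{n+1}$ be the Eilenberg–Moore category of $R_nL_n$, let $R_{n+1}:\mathrm{Bialg}(\mathcal M)\to\mathcal M_{n+1}$ be the comparison functor, and let $L_{n+1}$ be its left adjoint. The *monadic length* $\ell(\mathcal M)$ is the least $n$ for which $L_n$ is fully faithful, or $\infty$ if there is none. Commutators are primitive, so $\ell(\mathcal M)\ge1$.

A *symmetric tensor category* $\mathcal C$ is meant as in [EGNO]: it is abelian and rigid, its objects have finite length, $\mathrm{End}(\mathbf 1)=k$, and $k$ is algebraically closed. Then $\operatorname{Ind}\mathcal C$ is admissible, and we write $\ell(\mathcal C)=\ell(\operatorname{Ind}\mathcal C)$.

### Previous results

The main theorem of [AGM] is $\ell(\mathrm{Vect}_k)\le2$. In this case $\mathcal M_2$ is the category of Lie algebras, or of restricted Lie algebras in positive characteristic [AM1, AGoM]. The bound 2 was extended in [AM1] to *Milnor–Moore categories*, in which a Milnor–Moore theorem holds by hypothesis. Examples include super and colour vector spaces in characteristic zero.

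Ardizzoni and Menini [AM2] showed that the length bounds the combinatorial rank of every object (see §3). Their introduction poses two problems.

* Is the length still at most 2 when $\mathcal M$ is symmetric monoidal?
* If all objects have combinatorial rank at most 1, is the length at most 2? (They ask this for a wider class of adjunctions.)

### New results

**Theorem A.** *Let $\mathcal C$ be a symmetric tensor category in characteristic $p>0$.*

1. *$\ell(\mathcal C)=1$ if and only if $\mathcal C$ is Frobenius exact.*
2. *If $\mathcal C$ is finite, then $\ell(\mathcal C)<\infty$.*
3. *For $n\ge2$,*
$$\max(2,n-1)\le \ell(\mathrm{Ver}_{p^n})\le 2n.$$
*Moreover, $\ell(\mathrm{Ver}_4)=2$ and $\ell(\mathrm{Ver}_{p^\infty})=\infty$.*

Thus the first problem has a negative answer in every positive characteristic. We do not determine the exact value of $\ell(\mathrm{Ver}_{p^n})$ in general.

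The upper bounds come from one estimate. Let $N_m=\sum_{\sigma\in\mathfrak S_m}\sigma$ be the symmetrizer. The *Nichols algebra*
$$B(Y)=\bigoplus_{m\ge0}N_m(Y^{\otimes m})$$
is the image of $TY$ in the shuffle bialgebra $\mathrm{Sh}(Y)=\bigoplus_mY^{\otimes m}$, whose coproduct is deconcatenation. It is commutative and cocommutative, and $PB(Y)=Y$.

For a graded bialgebra $A$, let $D(A)$ be the set of $m\ge1$ such that some graded quotient of a graded sub-bialgebra of $A$ has nonzero primitives in degree $m$. Put $D(\mathcal M)=\bigcup_{Y}D(B(Y))$.

**Theorem B.** *Let $\mathcal M$ be admissible, over any field.*

1. *$\ell(\mathcal M)\le |D(\mathcal M)|$.*
2. *If $\operatorname{char}k=0$ or $\mathcal M$ is semisimple, then $\ell(\mathcal M)=1$.*
3. *$\ell(\mathcal M)=1$ if and only if every object has combinatorial rank at most 1. In that case $L_1$ is an equivalence from $\mathcal M_1$ to the primitively generated bialgebras, and $\operatorname{gr}L_1(V,\mu)\cong B(V)$ for the filtration by powers of $\mathbf 1\oplus V$.*

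Part 3 answers the second problem for $P$ on admissible categories, with 1 in place of 2. For $\mathrm{Vect}_k$ alone, length 1 can also be deduced from the classical theorems of Friedrichs and Milnor–Moore.

To interpret $\mathcal M_1$, note that $PTV=\bigoplus_m(\mathrm{Lie}_m\otimes V^{\otimes m})^{\mathfrak S_m}$, by left exactness of invariants. So $\mathcal M_1$ consists of restricted Lie algebras in Fresse's sense, as used in [BP]. Theorems A(1) and B(3) give Milnor–Moore and Poincaré–Birkhoff–Witt theorems for them in every Frobenius exact category, with no growth hypothesis. For related results in $\mathrm{Ver}_p$, see [Et, Ve].

**Conventions.** Products of subobjects are images under multiplication. Formulas with elements abbreviate identities of morphisms, with the symmetry inserted where needed. A monomorphism $\mathbf 1\to Y$ is identified with its image.

## 2. Connected bialgebras

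In §§2–4, $\mathcal M$ is admissible.

For a coaugmented coalgebra $C=\mathbf 1\oplus C^+$, let $\delta_m:C\to(C^+)^{\otimes m}$ be the iterated coproduct followed by the projections, with $\delta_0=\varepsilon$. Put $C_{(m)}=\ker\delta_{m+1}$. Then $PC=C^+\cap C_{(1)}$, and coassociativity gives
$$\delta_2(C_{(m+1)})\subseteq C_{(m)}\otimes C_{(m)}.$$

Call $C$ *connected* if $C=\bigcup_m C_{(m)}$. Graded coalgebras with $C_0=\mathbf 1$ are connected, and connectedness passes to coaugmented subcoalgebras and quotients. In particular, primitively generated bialgebras are connected.

The next two lemmas are categorical forms of classical facts: the Heyneman–Radford lemma and a consequence of freeness over Hopf subalgebras. We give proofs that do not use splittings.

**Lemma 2.1.** *Let $C$ be connected.*

*(a) Every nonzero right $C$-comodule $M$ has nonzero coinvariants $M^{\mathrm{co}}=\ker(M\to M\otimes C^+)$.*

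*(b) A morphism $f:C\to C'$ of coaugmented coalgebras that is monic on $PC$ is monic.*

*Proof.* (a) If $M\to M\otimes C^+$ is monic, so are its iterates $(\mathrm{id}\otimes\delta_m)\rho$, where $\rho$ is the coaction. Then $\rho^{-1}(M\otimes C_{(m)})=0$ for all $m$, so $M=0$.

(b) Suppose $f$ is monic on $C_{(m)}$, as it is for $m=0$. Put $Z=\ker f\cap C_{(m+1)}$. Then $\delta_2Z\subseteq C_{(m)}^{\otimes2}$ is killed by $f\otimes f$, so it is zero. Hence $Z\subseteq PC$, and $Z=0$. ∎

**Lemma 2.2.** *Let $K$ be a sub-bialgebra of a connected bialgebra $H$. Every right coideal of $H$ contained in $K+HK^+$ is contained in $K$. In particular,*
$$PH\cap HK^+=PK.$$

*Proof.* A *Hopf module* is a right $K$-module and right $H$-comodule $M$ with $\rho(ma)=\rho(m)\Delta(a)$. For such $M$, the action $M^{\mathrm{co}}\otimes K\to M$ is a comodule map. It is monic on the coinvariants $M^{\mathrm{co}}\otimes\mathbf 1$ of its source. By Lemma 2.1(a), applied to its kernel, it is monic.

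We claim that $M^{\mathrm{co}}\cap MK^+=0$. Consider the Hopf submodules $M'\supseteq M^{\mathrm{co}}$ with $M^{\mathrm{co}}\cap M'K^+=0$. One of them is $M^{\mathrm{co}}K$, and the condition is preserved by unions of chains. Choose a maximal one, $M'$.

If $M'\ne M$, put $Q=(M/M')^{\mathrm{co}}\neq0$, and let $\tilde Q\subseteq M$ be its preimage. Then $M''=\tilde QK$ is a strictly larger Hopf submodule, and $M''K^+=\tilde QK^+$. The composite
$$\tilde Q\otimes K^+\longrightarrow Q\otimes K^+\hookrightarrow M/M'$$
has kernel $M'\otimes K^+$. Thus $M'\cap M''K^+=M'K^+$, and so $M^{\mathrm{co}}\cap M''K^+=0$. This contradicts maximality and proves the claim.

Now take $M=H/K$. The image of the given coideal is a subcomodule contained in $MK^+$. It has no coinvariants, so it is zero. For the last assertion, use the coideal $\mathbf 1\oplus(PH\cap HK^+)$. ∎

## 3. The monadic tower

Write $|X|\in\mathcal M$ for the object underlying $X\in\mathcal M_n$. The functor $|\cdot|$ is faithful, reflects isomorphisms and creates limits, and $|R_nH|=PH$. By the *unit of $X$* we mean the morphism $|X|\to PL_nX$. Thus $L_n$ is fully faithful exactly when all these units are invertible.

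The following description is the argument of [AGM] for $L_1$, applied at every level.

**Lemma 3.1.** *All the $L_n$ exist. Let $X=(X',\mu)\in\mathcal M_{n+1}$ and $H=L_nX'$. Then $PH=|X|\oplus\ker|\mu|$, and*
$$L_{n+1}X=H/(\ker|\mu|).$$
*The unit of $X$ is induced by that of $X'$. In particular, $L_{n+1}X$ is a quotient of $T|X|$.*

*Proof.* The unit $\eta$ of $X'$ satisfies $\mu\eta=\mathrm{id}$, which gives the decomposition. A bialgebra map $g:H\to K$ corresponds to $R_ng\circ\eta:X'\to R_nK$. This is a morphism $X\to R_{n+1}K$ exactly when $R_ng\circ\eta\circ\mu=R_ng$, that is, when $g$ kills $\ker|\mu|$. An ideal generated by primitives is a bi-ideal, so the stated quotient has the required universal property. ∎

If $L_n$ is fully faithful, then every such $\mu$ is invertible, so $L_{n+1}$ is fully faithful too.

For $V\in\mathcal M$, put $S_0V=TV$. Let $S_{j+1}V$ be the quotient of $S_jV$ by the ideal generated by its primitives of degree at least 2. The *combinatorial rank* $\kappa(V)$, a notion going back to Kharchenko, is the least $j$ for which $S_jV\to B(V)$ is invertible, or $\infty$. The inequality in the next corollary is from [AM2].

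**Corollary 3.2.** *If $L_n$ is fully faithful, its essential image consists of the primitively generated bialgebras. Also, $\kappa(V)\le\ell(\mathcal M)$ for all $V$.*

*Proof.* If $L_n$ is fully faithful, a triangle identity shows that the counit $L_nR_nK\to K$ is invertible on primitives. By Lemma 2.1(b) it is monic. It is therefore invertible when $K$ is primitively generated. For $K=B(V)$, Lemma 3.1 gives $L_jR_jK=S_jV$ for all $j$. ∎

The next proposition reduces full faithfulness to the case of objects whose unit is already known to be monic.

**Proposition 3.3.** *Let $n\ge1$. Suppose that every object of $\mathcal M_n$ with monic unit has invertible unit. Then $L_n$ is fully faithful.*

*Proof.* First, $R_j\mathbf 1$ is initial in $\mathcal M_j$ for every $j$. This holds for $j=0$. If it holds for $j$, then $L_jR_j\mathbf 1=\mathbf 1$, so $R_{j+1}\mathbf 1$ is the free algebra on an initial object. Since $|R_n\mathbf 1|=0$, pullback along $R_n\mathbf 1\to X$ lifts kernels from $\mathcal M$ to $\mathcal M_n$.

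Let $X=(X',\mu)\in\mathcal M_n$. It suffices to prove that its unit is monic. Put $H=L_{n-1}X'$ and $I=\ker|\mu|\subseteq PH$. The structure map $\mu$ is a morphism $R_nH\to X$ in $\mathcal M_n$. So the inclusion of $I$ lifts to a morphism $\tilde I\to R_nH$. Let $g:L_n\tilde I\to H$ be its adjoint.

The composite $I\to PL_n\tilde I\to PH$ is the inclusion. Hence the unit of $\tilde I$ is monic, and so invertible by hypothesis. By Lemma 2.1(b), $g$ is monic. Its image is the sub-bialgebra $K$ generated by $I$, and we obtain $PK=I$.

The commutator $V\otimes V\to PTV$ gives every object of $\mathcal M_1$ a natural bracket. On $R_1H$ this is the commutator of $H$. Since $n\ge1$, the map $\mu$ preserves brackets, so $[PH,I]\subseteq I$. As $PH$ generates $H$, the two-sided ideal generated by $I$ is $HI=HK^+$.

By Lemmas 3.1 and 2.2, the kernel of $PH\to L_nX$ is $PH\cap HK^+=I$. Since $PH=|X|\oplus I$, the unit of $X$ is monic. ∎

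**Proof of Theorem B(3).** If $\ell(\mathcal M)=1$, Corollary 3.2 gives the rank bound and the equivalence.

Conversely, suppose all ranks are at most 1. Let $(V,\mu)\in\mathcal M_1$ have monic unit, and filter $H=L_1(V,\mu)$ by powers of $\mathbf 1\oplus V$. The homogeneous primitives of $TV$ of degree at least 2 map into $V\subseteq H$, so they vanish in $\operatorname{gr}H$. Thus $\operatorname{gr}H$ is a quotient of $S_1V=B(V)$.

The quotient map is monic on $V$, so it is invertible by Lemma 2.1(b). In particular, $\operatorname{gr}H$ has no primitives above degree 1, and therefore $PH=V$. By Proposition 3.3, $\ell(\mathcal M)=1$. All units are then monic, so the description of $\operatorname{gr}H$ holds for every $(V,\mu)$. ∎

## 4. The general upper bound

We now filter $TV$ by its coalgebra structure instead of by word length.

**Lemma 4.1.** *Let $H=TV$ and $Y=H^+$. Then $F_mH=H_{(m)}$ is a bialgebra filtration, and the maps $\delta_m$ embed $\operatorname{gr}_FH$ as a graded sub-bialgebra of $B(Y)$.*

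*Proof.* The map $\psi=\sum_m\delta_m:H\to\mathrm{Sh}(Y)$ is a monic coalgebra map, and $F$ is the preimage of the filtration by degree. So $\operatorname{gr}\psi$ is monic. By exactness of $\otimes$, so is $\operatorname{gr}(\psi\otimes\psi)$. Hence the tensor product filtration on $H\otimes H$ is induced from $\mathrm{Sh}(Y)^{\otimes2}$, and $\Delta$ respects the filtrations.

Multiplicativity of the iterated coproduct gives
$$\delta_m(ab)=\sum_{I\cup J=\{1,\dots,m\}}\delta_{|I|}(a)_I\,\delta_{|J|}(b)_J,$$
where a subscript indicates the occupied tensor positions and the other positions contain units. On $F_i\otimes F_j$ this vanishes for $m>i+j$. For $m=i+j$ it is the shuffle product of $\delta_i(a)$ and $\delta_j(b)$. Thus $F$ is a bialgebra filtration and $\operatorname{gr}\psi$ is a bialgebra map.

On $V^{\otimes r}$, the map $\delta_m$ is a sum indexed by the ordered partitions of $\{1,\dots,r\}$ into $m$ nonempty blocks. The group $\mathfrak S_m$ permutes these freely. Summing over orbit representatives gives a map $\delta_m'$ with $\delta_m=N_m\delta_m'$. So the image lies in $B(Y)$. ∎

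**Proof of Theorem B(1).** Assume that $s=|D(\mathcal M)|$ is finite. We have $s\geq1$, since $1\in D(\mathcal M)$. Let $X\in\mathcal M_s$ have monic unit, and put $V=|X|$. By Proposition 3.3 it suffices to prove $PL_sX=V$.

Apply $L_j$ to the image of $X$ in $\mathcal M_j$. This gives quotient maps
$$TV=H_0\to H_1\to\dots\to H_s=L_sX,$$
all monic on $V$. By Lemma 3.1, each $H_j\to H_{j+1}$ sends $PH_j$ into $V$, and it is invertible if $PH_j=V$.

Suppose that $PH_s\ne V$. Then $PH_j\ne V$ for all $j\le s$. Give $H_j$ the image of the filtration $F$, and let $m_j\geq 1$ be least with
$$PH_j\cap F_{m_j}H_j\not\subseteq V.$$
This subobject is not contained in $F_{m_j-1}H_j$, so it gives nonzero primitives of degree $m_j$ in $\operatorname{gr}H_j$. Since $\operatorname{gr}H_j$ is a quotient of $\operatorname{gr}_FTV$, Lemma 4.1 shows that $m_j\in D(\mathcal M)$.

We claim that $m_{j+1}>m_j$. Write $m=m_j$ and $\pi:H_j\to H_{j+1}$. The primitives of the subcoalgebra $F_{m-1}H_j$ lie in $V$. So $\pi$ is monic on this subcoalgebra, by Lemma 2.1(b). Put
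$$Z=F_mH_j\cap\pi^{-1}(PH_{j+1})\subseteq H_j^+.$$
Then $\delta_2Z\subseteq(F_{m-1}H_j)^{\otimes2}$ is killed by $\pi\otimes\pi$, so it is zero. Hence $Z\subseteq PH_j$, and
$$PH_{j+1}\cap F_mH_{j+1}=\pi(Z)\subseteq V.$$
This proves the claim. Now $m_0<\dots<m_s$ are $s+1$ elements of $D(\mathcal M)$, a contradiction. ∎

**Lemma 4.2.** *Suppose that, for all $m$, the functor $Y\mapsto\ker(N_m|Y^{\otimes m})$ preserves epimorphisms and the functor $Y\mapsto\operatorname{coker}(N_m|Y^{\otimes m})$ preserves monomorphisms. Then $D(\mathcal M)=\{1\}$, so $\ell(\mathcal M)=1$.*

*Proof.* Let $A\subseteq B(Y)$ be a graded sub-bialgebra, and put $W=A_1$. Applying $\delta_m$ shows that $A_m\subseteq W^{\otimes m}$. The second hypothesis says that $W^{\otimes m}\cap B(Y)=B(W)_m$. Hence $A=B(W)$.

Let $\bar A$ be a graded quotient of $A$, and put $V=\bar A_1$. By the first hypothesis, applied to $W\to V$, the epimorphism $TV\to\bar A$ factors through $B(V)$. Lemma 2.1(b) gives $\bar A\cong B(V)$, whose primitives have degree 1. ∎

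**Proof of Theorem B(2).** If $\mathcal M$ is semisimple, monomorphisms and epimorphisms split, so every functor preserves them. In characteristic zero, $N_m/m!$ is idempotent. The two functors in Lemma 4.2 are then direct summands of $Y\mapsto Y^{\otimes m}$, which preserves both kinds of morphism. ∎

## 5. Divided powers force large rank

From now on, $\mathcal C$ is a symmetric tensor category in characteristic $p>0$, and $\mathcal M=\operatorname{Ind}\mathcal C$.

Call a graded bialgebra $A$ *abelian of finite type* if it is commutative and cocommutative, $A_0=\mathbf 1$, and every $A_m$ lies in $\mathcal C$. For a morphism $f:A\to A''$ of such bialgebras, let $A^f$ be the coinvariants of the coaction $(\mathrm{id}\otimes f)\Delta$. This is a graded sub-bialgebra, and $A^f\cap\ker f=(A^f)^+$.

**Lemma 5.1.** *We have $\ker f=A\,(A^f)^+$.*

*Proof.* We may assume that $f$ is epic. Take graded duals $K=(A'')^*\subseteq H=A^*$. Then $K^\perp=\ker f$ and $(HK^+)^\perp=A^f$, so $(K+HK^+)^\perp=(A^f)^+$.

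The annihilator of the ideal $A(A^f)^+$ is therefore a right coideal contained in $K+HK^+$. By Lemma 2.2 it lies in $K$. This gives $\ker f\subseteq A(A^f)^+$, and the other inclusion is clear. ∎

**Proposition 5.2.** *Let $y:\mathbf 1\hookrightarrow Y$ in $\mathcal C$ and $r\ge1$. If $y^{\otimes p^r}\subseteq B(Y)$, then $\kappa(Y/y)\ge r$. Consequently $\ell(\mathcal C)\ge r$.*

*Proof.* Put $V=Y/y$ and $B=B(Y)$, and let $f:B\to B(V)$ be the projection. The tensors $\gamma_m=y^{\otimes m}$ span the divided power bialgebra $\mathrm{Sh}(\mathbf 1)\subseteq\mathrm{Sh}(Y)$, in which
$$\gamma_a\gamma_b=\binom{a+b}{a}\gamma_{a+b},\qquad \Delta\gamma_m=\sum_{a+b=m}\gamma_a\otimes\gamma_b.$$

Put $\Gamma=B^f$. This graded subcoalgebra has degree-one part $y$, so it lies in $\mathrm{Sh}(\mathbf 1)$. Conversely, $B\cap\mathrm{Sh}(\mathbf 1)$ is coinvariant. Thus $\Gamma=B\cap\mathrm{Sh}(\mathbf 1)$. It is a subcoalgebra containing $\gamma_{p^r}$, so it contains $\gamma_m$ for all $m\le p^r$.

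For $1\le j\le r$, let $\Gamma_j$ be the sub-bialgebra spanned by the $\gamma_m$ with $m<p^j$, and put
$$A_j=B/B\Gamma_j^+.$$
This bialgebra is generated by its degree-one part $V$. The image of $\gamma_{p^j}$ in $A_j$ is nonzero. Otherwise the coideal $\Gamma_j\oplus\gamma_{p^j}$ would lie in $\Gamma_j+B\Gamma_j^+$, contrary to Lemma 2.2.

We claim that $\gamma_{p^j}$ spans the primitives of $A_j$ of degree at least 2. Let $\bar\Gamma$ be the image of $\Gamma$ in $A_j$. These primitives vanish in $B(V)$, so they lie in $A_j\bar\Gamma^+$ by Lemma 5.1, and hence in $\bar\Gamma$ by Lemma 2.2. Consider $\gamma_m\subseteq\Gamma$, and write $m=ap^j+b$ with $0\le b<p^j$.

* If $b>0$, then $\gamma_m=\gamma_{ap^j}\gamma_b$ by Lucas' theorem. This vanishes in $A_j$.
* If $b=0$ and $a\ge2$, then $\delta_a\gamma_m=\gamma_{p^j}^{\otimes a}\ne0$ in $A_j^{\otimes a}$. So $\gamma_m$ is not primitive.

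Since $\mathbf 1$ is simple, the claim follows.

By the claim and induction, $TV\to A_1$ induces epimorphisms $S_{j-1}V\to A_j$ for $j\le r$, compatible with the maps to $B(V)$. The map $A_r\to B(V)$ kills $\gamma_{p^r}\ne0$. So $S_{r-1}V\to B(V)$ is not monic, and $\kappa(V)\ge r$. Corollary 3.2 finishes the proof. ∎

## 6. Frobenius exactness: proof of Theorem A(1)

We use the following characterization [Co1, Theorem C and §3; EO, Remark 7.2]. The category $\mathcal C$ is Frobenius exact if and only if every monomorphism $\mathbf 1\to Y$ induces a nonzero map $\mathbf 1\to\mathrm{Sym}^pY$. In that case the induced maps $\mathbf 1\to\mathrm{Sym}^mY$ are nonzero for all $m$.

### Frobenius exact categories have length 1

Let $f:X\to Y$ be an epimorphism in $\mathcal C$. Pull back $f\otimes\mathrm{id}_{Y^*}$ along the coevaluation of $Y$. This gives an epimorphism $e:U\to\mathbf 1$ and a map $s:U\otimes Y\to X$ with $fs=e\otimes\mathrm{id}$.

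Put $U_m=(U^{\otimes m})^{\mathfrak S_m}$. By the dual of the characterization, $e^{\otimes m}:U_m\to\mathbf 1$ is epic. The map $s^{\otimes m}$ restricts to an equivariant map $U_m\otimes Y^{\otimes m}\to X^{\otimes m}$. We obtain maps
$$U_m\otimes\ker(N_m|Y^{\otimes m})\to\ker(N_m|X^{\otimes m})\to\ker(N_m|Y^{\otimes m})$$
whose composite is epic. So the second map is epic.

This verifies the first hypothesis of Lemma 4.2 in $\mathcal C$, and the second follows by duality. Both pass to $\operatorname{Ind}\mathcal C$, since its short exact sequences are filtered colimits of short exact sequences in $\mathcal C$. Hence $\ell(\mathcal C)=1$.

### The converse

Let $c_m\in\mathfrak S_m$ be the cyclic shift, and put $Z_m=1+c_m+\dots+c_m^{m-1}$. When $m$ is a power of $p$, we have $Z_m=(c_m-1)^{m-1}$.

**Lemma 6.1.** *For $m\ge2$ and any object $X$, the operator $Z_m$ kills $PTX\cap X^{\otimes m}$.*

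*Proof.* The components of $\delta_2$ on $X^{\otimes m}$ are given by elements of $k\mathfrak S_m$ independent of $X$. Let $J$ be the left ideal they generate.

Identify the regular representation with the multilinear part of the ordinary free algebra on $m$ letters. The right annihilator of $J$ consists of the multilinear primitives. Classically, these are the multilinear Lie polynomials. They are linear combinations of commutators of words, so $Z_m$ kills them. In the Frobenius algebra $k\mathfrak S_m$, every left ideal is the left annihilator of its right annihilator. Hence $Z_m\in J$. ∎

**Lemma 6.2.** *If $\mathcal C$ is not Frobenius exact, there is $y:\mathbf 1\hookrightarrow Y$ with $y^{\otimes m}\subseteq Z_m(Y^{\otimes m})$ for both $m=p$ and $m=p^2$.*

*Proof.* We begin with an observation. Let $c$ be an automorphism of $M$ fixing $v:\mathbf 1\hookrightarrow M$. Suppose that $v\subseteq\operatorname{im}(c-1)^{a_i}$ for $1\le i\le t$, and put $a=\sum a_i$. If the multinomial coefficient $\binom{a}{a_1,\dots,a_t}$ is nonzero in $k$, then
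$$v^{\otimes t}\subseteq\operatorname{im}(c^{\otimes t}-1)^a. \tag{1}$$
Indeed, let $U_i$ be the preimage of $v$ under $(c-1)^{a_i}$, and let $\partial_i$ be $c-1$ acting on the $i$-th factor of $\bigotimes U_i$. Then $\partial_i^{a_i+1}=0$. So on $\bigotimes U_i$,
$$\Big(\prod_i(1+\partial_i)-1\Big)^a=\binom{a}{a_1,\dots,a_t}\prod_i\partial_i^{a_i},$$
which has image $v^{\otimes t}$.

Choose $w:\mathbf 1\hookrightarrow W$ such that $w^{\otimes p}$ vanishes in $\mathrm{Sym}^pW$. The transfer from $\mathfrak S_p$-coinvariants to $\langle c_p\rangle$-coinvariants sends its class to the class of $(p-1)!\,w^{\otimes p}$. Hence $w^{\otimes p}\subseteq\operatorname{im}(c_p-1)$.

The permutation $c_{p^2}^{\,p}$ is a product of $p$ disjoint $p$-cycles. So (1), with exponents $(1,0,\dots,0)$, gives
$$w^{\otimes p^2}\subseteq\operatorname{im}(c_{p^2}^{\,p}-1)=\operatorname{im}(c_{p^2}-1)^p.$$

Put $Y=W^{\otimes(2p-2)}$ and $y=w^{\otimes(2p-2)}$. Apply (1) to $M=W^{\otimes m}$ and $c=c_m$, with $t=2p-2$. For $m=p$, take $p-1$ exponents equal to 1 and the rest equal to 0. For $m=p^2$, take $p-1$ exponents equal to 1 and the rest equal to $p$. In each case the exponents add to $m-1$ without carries in base $p$, so the multinomial coefficient is nonzero. ∎

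Suppose now that $\mathcal C$ is not Frobenius exact. Take $y$ as in Lemma 6.2, and let $x:X=Y^*\to\mathbf 1$ be its dual. Then $x^{\otimes m}$ kills $\ker Z_m$ for $m=p,p^2$.

The polynomial bialgebra $T\mathbf 1$ has primitives only in degrees that are powers of $p$. Together with Lemma 6.1, this shows that $Tx:TX\to T\mathbf 1$ kills all primitives of degrees $2,\dots,p^2$.

If $\kappa(X)\le1$, the kernel of $TX\to B(X)$ is generated by primitives of degree at least 2. Then $x^{\otimes p^2}$ kills $\ker N_{p^2}$. Dually, $y^{\otimes p^2}\subseteq B(Y)$, and Proposition 5.2 gives $\kappa(Y/y)\ge2$.

So one of $X$ and $Y/y$ has rank at least 2, and $\ell(\mathcal C)\ge2$. ∎

## 7. Finite tensor categories

**Lemma 7.1.**

*(a) Every element of $D(\mathcal M)$ is a power of $p$.*

*(b) If $A$ is abelian of finite type and $A'\subseteq A$ is a graded sub-bialgebra, then*
$$D(A)\subseteq D(A')\cup D(A/AA'^+).$$

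*(c) If $\mathcal C$ is finite, then $D(\mathcal M)=\bigcup_QD(B(Q))$, where $Q$ runs over the indecomposable projective objects.*

*Proof.* (a) On $B(Y)_m$, the $(i,m-i)$ component of the coproduct followed by multiplication is the scalar $\binom mi$. This identity passes to subquotients. A nonzero primitive subobject in degree $m$ therefore forces $\binom mi=0$ in $k$ for $0<i<m$. So $m$ is a power of $p$.

(b) Let $C\subseteq A$ be a graded sub-bialgebra with graded quotient $\bar C$. Let $f:C\to A/AA'^+$ be the natural map. The subcoalgebra $C^f$ lies in $\mathbf 1+AA'^+$, so $C^f\subseteq A'$ by Lemma 2.2.

Let $K$ be the image of $C^f$ in $\bar C$. It is a subquotient of $A'$. By Lemma 5.1, $\bar C/\bar CK^+$ is a quotient of $f(C)$, hence a subquotient of $A/AA'^+$. Lemma 2.2 gives an exact sequence
$$0\to PK\to P\bar C\to P(\bar C/\bar CK^+),$$
which proves (b).

(c) Projective and injective objects coincide in $\mathcal C$ [EGNO, §6.1]. So every $Y\in\mathcal M$ embeds in a direct sum $\bigoplus_{i\in I}Q_i$ of indecomposable projectives. Since $B$ preserves monomorphisms, we may assume that $Y$ is this sum.

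If $I$ is finite, $B(Y)$ is a quotient of $\bigotimes_iB(Q_i)$, and (b) applies inductively. In general, $B(Y)$ is the directed union of the Nichols algebras of the finite subsums. Any subquotient of $B(Y)$ is then a directed union of subquotients of these, and a nonzero primitive subobject meets one of them. ∎

**Proof of Theorem A(2).** By Theorem B(1) and Lemma 7.1(c), it suffices to show that $B(Q)$ vanishes in large degrees for each $Q\in\mathcal C$. We use a growth argument; compare the treatment of alternating powers in [CEO, §4].

Let $G$ be a projective generator. The functor $\omega=\mathrm{Hom}(G,-)$ is exact and faithful. Since there are finitely many simple objects, there is a constant $b$ with $\dim\omega(Q^{\otimes m})\le b^m$ for all $m\geq1$.

Suppose that $N_m$ acts nontrivially on $\omega(Q^{\otimes m})$. Then this module contains the projective cover $\Pi_m$ of the trivial $k\mathfrak S_m$-module, because $N_m$ spans the socle of $\Pi_m\subseteq k\mathfrak S_m$.

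Take $a=p^t-1$ and $m=a^2$. The Specht module of the $a\times a$ square has a trivial submodule [Ja, Theorem 24.4]. Brauer reciprocity and the hook formula now give
$$b^m\ge\dim\Pi_m\ge\frac{m!}{(2a)^m}\ge\Big(\frac a{2e}\Big)^m.$$
This fails for large $t$. So $B(Q)_m=0$ for some $m$. Since $B(Q)$ is generated in degree 1, it vanishes in all higher degrees. ∎

## 8. Higher Verlinde categories: proof of Theorem A(3)

Write $\mathsf T(i)$ and $\mathsf L(i)$ for the indecomposable tilting and simple $SL_2$-modules of highest weight $i$. We use three known facts.

**(V1)** [BEO, Co2] There are finite symmetric tensor categories $\mathrm{Ver}_p\subset\mathrm{Ver}_{p^2}\subset\cdots$, with union $\mathrm{Ver}_{p^\infty}$. There are $k$-linear symmetric monoidal functors $\Sigma_n:\mathrm{Tilt}\,SL_2\to\mathrm{Ver}_{p^n}$, and $\Sigma_n\mathsf T(i)\neq0$ exactly when $i\le p^n-2$. The indecomposable projectives are the $\Sigma_n\mathsf T(i)$ with $p^{n-1}-1\le i\le p^n-2$. For $n\ge2$, $\mathrm{Ver}_{p^n}$ is not Frobenius exact.

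**(V2)** [Ne, Theorems 1 and 2] Let $\mathcal A_n$ be the category of finite-dimensional $SL_2$-modules with weights less than $p^n-1$. The restriction of $\Sigma_n$ to the tilting modules in $\mathcal A_n$ extends to an exact functor $\mathcal A_n\to\mathrm{Ver}_{p^n}$. This functor kills $\mathsf L(i)$ for $(p-1)p^{n-1}\le i<p^n-1$.

**(V3)** [BEO, BP] For $p=2$, the object $\Sigma_2\mathsf T(2)$ generates the tensor subcategory $\mathrm{Ver}_4^+\subset\mathrm{Ver}_4$. This is the category of finite-dimensional $k[d]/(d^2)$-modules, with $d$ primitive and symmetry $a\otimes b\mapsto b\otimes a+db\otimes da$. The object $\Sigma_2\mathsf T(2)$ is the regular module.

### The upper bound

Donkin's tensor product formula says that
$$\mathsf T(a+pb)=\mathsf T(a)\otimes\mathsf T(b)^{(1)}\qquad(p-1\le a\le2p-2).$$
Also $\dim\mathsf T(a)\le2p$ in this range, and $\dim\mathsf T(i)=i+1$ for $i\le p-2$. Induction gives
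$$\dim\mathsf T(i)\le(p-1)(2p)^{n-1}\qquad(i\le p^n-2).$$

For a vector space $W$, the operator $N_m$ vanishes on $W^{\otimes m}$ when $m>(p-1)\dim W$, because every basis tensor repeats some factor at least $p$ times. Apply $\Sigma_n$. For each indecomposable projective $Q$, the algebra $B(Q)$ then vanishes above degree
$$(p-1)^2(2p)^{n-1}<p^{2n}.$$
By Lemma 7.1, $D(\mathcal M)\subseteq\{1,p,\dots,p^{2n-1}\}$. Theorem B(1) gives $\ell(\mathrm{Ver}_{p^n})\le2n$.

### The lower bound

Theorem A(1) and (V1) give $\ell(\mathrm{Ver}_{p^n})\ge2$ for $n\geq2$. By Proposition 5.2, the following result gives both $\ell(\mathrm{Ver}_{p^n})\ge n-1$ and $\ell(\mathrm{Ver}_{p^\infty})=\infty$. The idea of testing tensor powers on elementary abelian subgroups also underlies the higher Frobenius functors of [CF].

**Proposition 8.1.** *For $n\ge2$, there is $y:\mathbf 1\hookrightarrow Y$ in $\mathrm{Ver}_{p^n}$ with $y^{\otimes p^{n-1}}\subseteq B(Y)$.*

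*Proof.* We recall the theory of rank varieties [Be, Chapter 5]. Let $E$ be an elementary abelian $p$-group with basis $g_1,\dots,g_t$. For $0\ne\alpha\in k\otimes_{\mathbb F_p}E=k^t$, put $u_\alpha=\sum\alpha_i(g_i-1)$. The rank variety $\mathcal V_E(W)$ of a finite-dimensional $kE$-module consists of $0$ and those $\alpha$ for which $W$ is not free over $k[u_\alpha]/(u_\alpha^p)$. We need these facts:

* A module over a finite group is projective if it is projective over every elementary abelian $p$-subgroup (Chouinard).
* $W$ is projective over $E$ exactly when $\mathcal V_E(W)=0$ (Dade).
* For $E'\le E$, we have $\mathcal V_{E'}(W)=\mathcal V_E(W)\cap(k\otimes E')$ and $\mathcal V_E(k[E/E'])=k\otimes E'$ (Carlson).

Let $\mathrm{St}=\mathsf T(p-1)=\mathsf L(p-1)$. For $1\le j\le n-1$, put
$$X_j=\Sigma_{j+1}(\mathrm{St})\in\mathrm{Ver}_{p^{j+1}}\subseteq\mathrm{Ver}_{p^n}.$$
The object $X=X_1\otimes\dots\otimes X_{n-1}$ is nonzero. Let $Y=X\otimes X^*$, let $y$ be the coevaluation, and put $m=p^{n-1}$. Let $\omega$ be as in §7.

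We claim that $\omega(Y^{\otimes m})$ is a projective $k\mathfrak S_m$-module. This suffices: the invariants of a projective module are the image of $N_m$, the functor $\omega$ is exact and faithful, and $y^{\otimes m}$ is invariant.

Suppose the claim is false. Choose a minimal elementary abelian $p$-subgroup $E\le\mathfrak S_m$ over which the module is not projective. Choose $\alpha\ne0$ in its rank variety, and put $u=u_\alpha$. By minimality, $\alpha\notin k\otimes E'$ for every proper subgroup $E'$. Hence $k[E/E']$ is free over $k[u]/(u^p)$ for all such $E'$.

Choose a nontrivial $E$-orbit $O\subseteq\{1,\dots,m\}$. Its size is $p^j$ with $1\le j\le n-1$. The group $E$ permutes the tensors formed from a weight basis of $\mathrm{St}$, so every weight space of $\mathrm{St}^{\otimes O}$ is a permutation module. The nonconstant basis tensors have proper stabilizers, and so span free $k[u]/(u^p)$-modules. Only the $p$ constant tensors contribute to the $SL_2$-module
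$$\ker\big(u\,|\,\mathrm{St}^{\otimes O}\big)\big/\operatorname{im}\big(u^{p-1}\,|\,\mathrm{St}^{\otimes O}\big).$$
This module therefore has the character of the Frobenius twist $\mathrm{St}^{(j)}=\mathsf L((p-1)p^j)$. So it is that simple module.

The weights of the tilting module $\mathrm{St}^{\otimes O}$ are at most $(p-1)p^j<p^{j+1}-1$. Applying (V2) at level $j+1$ gives
$$\ker u=\operatorname{im}u^{p-1}\quad\text{on }X_j^{\otimes O}.$$
By exactness, the same equality holds on $\omega(X_j^{\otimes O}\otimes Z)$ for any object $Z$ with trivial $E$-action. Thus these modules are free over $k[u]/(u^p)$.

Finally, $Y^{\otimes m}\cong X_j^{\otimes O}\otimes M$ for some object $M$ with an $E$-action. The powers of the augmentation ideal of $kE$ give a finite filtration of $M$ with trivial action on the quotients. Therefore $\omega(Y^{\otimes m})$ is an iterated extension of free $k[u]/(u^p)$-modules, and is free. This contradicts the choice of $\alpha$. ∎

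### The case of $\mathrm{Ver}_4$

The indecomposable projectives are $\Sigma_2\mathsf T(1)$ and $Q=\Sigma_2\mathsf T(2)$. Since $\dim\mathsf T(1)=2$, the Nichols algebra of the first vanishes above degree 2.

By (V3), $Q$ has a basis $x,\ y=dx$. Commutativity of $B(Q)$ gives $xy=yx$ and $y^2=0$. Moreover,
$$d(x^2)=0,\qquad \Delta(x^2)=x^2\otimes1+1\otimes x^2+y\otimes y.$$
It follows that $x^4$ is primitive, hence zero.

The elements $1,y,x^2,x^2y$ span a sub-bialgebra $A'$, and $B(Q)/B(Q)A'^+$ is spanned by $1,x$. Both vanish above degree 3. Lemma 7.1 gives $D(\mathcal M)\subseteq\{1,2\}$, so $\ell(\mathrm{Ver}_4)\le2$. The lower bound gives equality. This completes the proof of Theorem A. ∎
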